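\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\newcommand{\pv}[1]{\mathbf{#1}}
\newcommand{\malc}{\mathbin{\text{\normalfont\textcircled{\scriptsize m}}}}
\newcommand{\gR}{\mathrel{\mathscr{R}}}
\newcommand{\gL}{\mathrel{\mathscr{L}}}
\newcommand{\Pow}{\mathfrak{P}}
\newcommand{\om}{\omega}
\newcommand{\ph}{\varphi}

\title[]{An elementary approach to the power pseudovariety $\mathbf{PCS}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of Auinger's theorem
\[\pv{PCS}=\pv{J}\malc\pv{CS}=\pv{BG}\malc\pv{RB}
=\pv{ER}\malc\pv{RZ}\cap\pv{EL}\malc\pv{LZ}=\pv{BG}*\pv{RZ}.\]
A single construction, based on subwords and a parity count, yields all
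the difficult inclusions. The equality $\pv{PG}=\pv{BG}$ is not used;
it follows as a corollary.
\end{abstract}
\maketitle

For a pseudovariety $\pv V$ of finite semigroups, the power semigroups
of its members generate a pseudovariety $\pv{PV}$, which is usually
hard to describe. The best known success is the equality
\begin{equation}\label{pgbg}\pv{PG}=\pv{BG},\tag{$\sharp$}\end{equation}
which identifies the divisors of power groups with the block groups.
Henckell and Rhodes~\cite{HR} obtained it with the help of theorems of
Knast and Ash~\cite{Ash91}. Shorter proofs are due to
Steinberg~\cite{redux} and to Auinger and Steinberg~\cite{ASdiv}, but
the result is still regarded as difficult; see~\cite{GV}.

The completely simple case was first settled by Steinberg~\cite{St}, in
the form $\pv{PCS}=\pv{BG}*\pv{RZ}$. Ka\v{d}ourek~\cite{Kad12} then
showed that $\pv{PCS}\subseteq\pv J\malc\pv{CS}=\pv{BG}\malc\pv{RB}$,
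and Auinger~\cite{Au} established the full chain of equalities in the
abstract. His proof takes as input (\ref{pgbg}), the equality
$\pv{BG}=\pv J\malc\pv G$, the derived semigroupoid theorem and the
locality of $\pv{BG}$. Ka\v{d}ourek~\cite{Kad21} later reproved part of
the chain by other means.

Our purpose is to prove Auinger's theorem without any of these inputs,
and without the theorems of Ash, Knast, Simon or Ribes--Zalesski\u{\i}.
Each of the five pseudovarieties satisfies, by an argument of a few
lines, a certain condition on idempotents. Conversely, each semigroup
satisfying the condition is a quotient of one explicit semigroup, which
is readily seen to lie in $\pv{PCS}$, in $\pv J\malc\pv{CS}$ and in
$\pv{BG}*\pv{RZ}$. The main step combines a lemma of Kl\'{\i}ma~\cite{Kl}
on subwords with the fact that a finite graph has an even number of
vertices of odd degree. Section~\ref{prelim} contains three known
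lemmas, with their proofs. Section~\ref{main} contains the main step,
the theorem and the deduction of (\ref{pgbg}).

\section{Preliminaries}\label{prelim}

\subsection{Definitions, notation}
We follow the monograph~\cite{Al}. Alphabets are finite, and so are all
semigroups other than free ones. As usual, $S^1$ is the least monoid
containing $S$, and $s^\om$ is the idempotent power of $s$. The symbols
$\pv G$, $\pv{CS}$, $\pv J$, $\pv{RZ}$, $\pv{LZ}$, $\pv{RB}$ stand for
groups, completely simple semigroups, $\mathscr J$-trivial semigroups,
right zero semigroups, left zero semigroups and rectangular bands. The
semigroups without a non-trivial right zero subsemigroup form the
pseudovariety $\pv{ER}$; its dual is $\pv{EL}$. The \emph{block groups}
are the members of $\pv{BG}=\pv{ER}\cap\pv{EL}$; they satisfy
$(y^\om z^\om)^\om=(z^\om y^\om)^\om$. Recall that $S$ is completely
simple if and only if $s\gR st$ for all $s,t\in S$, and dually.

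The pseudovariety $\pv U\malc\pv V$ consists of the semigroups admitting
a relational morphism to a member of $\pv V$ whose \emph{fibres}, that
is, the inverse images of idempotents, lie in $\pv U$. The \emph{wreath
product} $M\wr C$ is the set $M^{C^1}\times C$ with the multiplication
\[(f,c)(f',c')=\bigl(d\mapsto f(d)f'(dc),\ cc'\bigr),\]
and $\pv U*\pv V$ is generated by all $M\wr C$ with $M\in\pv U$,
$C\in\pv V$. We use once the textbook facts that $*$ is associative and
that $\pv{CS}=\pv G*\pv{RZ}$.

The semigroup of all subsets of $S$ is denoted by $\Pow(S)$. For a group
$H$, the subsets containing $1$ form a submonoid $\Pow_1(H)$. A
semigroup carrying a partial order in which every product lies above
both of its factors is clearly $\mathscr J$-trivial. In particular,
$\Pow_1(H)\in\pv J$.

\subsection{Wreath products and walks}
The first assertion of the next lemma is standard; the second is
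from~\cite{ASdiv}.

\begin{Lemma}\label{wreath}
Let $H$ be a group and $C\in\pv{CS}$. Then $H\wr C\in\pv{CS}$, and
$\Pow_1(H)\wr C$ divides the semigroup of non-empty subsets of $H\wr C$.
\end{Lemma}

\begin{proof}
Given $s=(f,c)$ and $t$ in $H\wr C$, choose $t'$ so that $tt'=(f',c')$
satisfies $cc'=c$. Then $s(tt')^k=(d\mapsto f(d)f'(dc)^k,\,c)$, which
equals $s$ for $k=|H|$. Hence $s\gR st$.

The non-empty subsets of $H\wr C$ of the form $X\times\{c\}$ constitute
a semigroup. The map
$X\times\{c\}\mapsto(d\mapsto\{f(d)\mid f\in X\},\,c)$ is a homomorphism
from it to $\Pow(H)\wr C$, and its image contains $\Pow_1(H)\wr C$.
\end{proof}

Let $\ph\colon A^+\to C$ be a homomorphism to a semigroup without
identity. Its \emph{Cayley graph} has vertex set $C$ and edge set
$C\times A$, where $(c,a)$ leads from $c$ to $c\ph(a)$. For $c\in C$ and
$u\in A^*$, let $\sigma_c(u)\in(C\times A)^*$ be the walk starting at
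$c$ with label $u$. For $a\in A$ put $\sigma_1(au)=\sigma_{\ph(a)}(u)$.
We call $\sigma_1(a_1\cdots a_m)$ the \emph{$\ph$-walk} of
$a_1\cdots a_m$. Its $i$th vertex is $\ph(a_1\cdots a_i)$, and its $i$th
edge $(i<m)$ has label $a_{i+1}$. We have
\[\sigma_c(uv)=\sigma_c(u)\,\sigma_{c\ph(u)}(v)
\qquad(c\in C^1,\ u\in A^+,\ v\in A^*).\]
Therefore each monoid homomorphism $\theta\colon(C\times A)^*\to M$
gives a homomorphism
\[\theta\wr\ph\colon A^+\to M\wr C,\qquad
u\mapsto\bigl(c\mapsto\theta(\sigma_c(u)),\ \ph(u)\bigr).\]
Its value at $u$ determines both $\ph(u)$ and the $\theta$-image of the
$\ph$-walk of $u$.

\subsection{Subwords}
By a \emph{subword} we mean a subsequence. That subsets of a group can
detect subwords goes back to Margolis and Pin~\cite{MP}.

\begin{Lemma}\label{detect}
For every alphabet $E$ and every $N$ there are a group $H$ and a monoid
homomorphism $\theta\colon E^*\to\Pow_1(H)$ such that $\theta(w)$
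determines the subwords of $w$ of length at most $N$.
\end{Lemma}

\begin{proof}
Let $H$ be the symmetric group, acting on the right, on the set $Q$ of
words of length at most $N$. For $z\in E$ let $\theta(z)$ consist of the
identity and the transpositions $(q,qz)$ with $|q|<N$. Each of these
fixes a word, appends $z$ to it, or deletes a final $z$. By induction on
$|w|$, the images of the empty word under the members of $\theta(w)$ are
exactly the subwords of $w$ in $Q$.
\end{proof}

The following lemma is taken from Kl\'{\i}ma's proof~\cite{Kl} of
Simon's theorem.

\begin{Lemma}\label{klima}
Let $w,w'$ have the same subwords of length at most $k+l$. Colour $k$
positions of $w$ blue and $l$ positions of $w'$ red. Suppose that the
letter at a blue position does not occur strictly between that position
and the previous blue one (or the beginning of $w$), and that the letter
at a red position does not occur strictly between that position and the
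next red one (or the end of $w'$). Then there are letters $z_1,\dots,z_t$
and factorizations
\[w=p_0z_1p_1\cdots z_tp_t,\qquad w'=q_0z_1q_1\cdots z_tq_t\]
in which no $p_s$ contains a blue position and no $q_s$ a red one.
\end{Lemma}

\begin{proof}
Let the blue positions spell $f_1\cdots f_k$ and the red ones
$g_1\cdots g_l$. In both $w$ and $w'$, mark the leftmost occurrence of
the subword $f_1\cdots f_k$ and the rightmost occurrence of the subword
$g_1\cdots g_l$. By hypothesis, all coloured positions get marked. In
either word, the mark of $f_i$ precedes that of $g_j$ if and only if
$f_1\cdots f_ig_j\cdots g_l$ is a subword. The two marks can coincide
only if $f_i=g_j$, and in that case the first precedes or equals the
second if and only if $f_1\cdots f_ig_{j+1}\cdots g_l$ is a subword.
Thus the marks have the same order and the same coincidences in $w$ and
$w'$, and the marked positions spell the same word $z_1\cdots z_t$.
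\end{proof}

\section{The main result}\label{main}

Let $\pv W$ be the class of all semigroups $S$ such that
\[S^1a\in\pv{ER}\quad\text{and}\quad aS^1\in\pv{EL}
\qquad\text{for all }a\in S.\]
We shall show that each of the five pseudovarieties equals $\pv W$.

\subsection{A combinatorial property of the members of $\pv W$}
\label{comb}
In this subsection we fix $S\in\pv W$, an alphabet $A$ with $|A|\ge2$,
and a surjective homomorphism $A^+\to S$, $u\mapsto[u]$, such that $[u]$
determines the first and the last letter of $u$. Letters are identified
with their values in $S$. We begin with the classical device of
completing partial injections to permutations (compare~\cite{Ash87}).

\begin{Lemma}\label{rees}
There is a homomorphism $\delta\colon A^+\to D$ to a completely simple
semigroup without identity such that $\delta(u)$ determines the first
and the last letter of $u$, and such that, whenever two prefixes of a
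word $a_1\cdots a_m$ satisfy
$\delta(a_1\cdots a_i)=\delta(a_1\cdots a_k)$, we have
\begin{align}
[a_1\cdots a_i]\gR[a_1\cdots a_k]&\ \Longrightarrow\
[a_1\cdots a_i]=[a_1\cdots a_k],\tag{R}\label{R}\\
[a_i\cdots a_m]\gL[a_k\cdots a_m]&\ \Longrightarrow\
[a_i\cdots a_m]=[a_k\cdots a_m].\tag{L}\label{L}
\end{align}
\end{Lemma}

\begin{proof}
For $a,b\in A$, the map $x\mapsto xb$ is injective on
$\{x\in S^1a\mid xb\gR x\}$. Indeed, if $x,y$ lie in this set and
$xb=yb$, then there are $p,q\in bS^1$ with $xp=yp=x$ and $xq=yq=y$.
Comparing last letters gives $p,q\in S^1a$. The semigroup generated by
$p,q$ acts on $\{x,y\}$ as the right zero semigroup of constant maps.
Since $S^1a\in\pv{ER}$, it follows that $x=y$.

Extend this map to a permutation $\rho_{ab}$ of the set $S$, acting on
the right. Dually, extend the map $y\mapsto ay$ on
$\{y\in bS^1\mid ay\gL y\}$ to a permutation $\lambda_{ab}$, acting on
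the left. Let $G$ be the direct product of the two symmetric groups
involved, and let $D=A\times G\times A$ be the Rees matrix semigroup
with sandwich entries $(\rho_{ab},\lambda_{ab})$. Put
$\delta(a)=(a,1,a)$. If $i<k$ and
$\delta(a_1\cdots a_i)=\delta(a_1\cdots a_k)$, then cancellation in $G$
gives
\[\rho_{a_ia_{i+1}}\cdots\rho_{a_{k-1}a_k}=1,\qquad
\lambda_{a_ia_{i+1}}\cdots\lambda_{a_{k-1}a_k}=1.\]
Under the hypothesis of (\ref{R}), the prefixes of lengths $i,\dots,k$
all have $\mathscr R$-equivalent values, so the first product sends
$[a_1\cdots a_i]$ to $[a_1\cdots a_k]$. Likewise, under the hypothesis
of (\ref{L}), the second sends $[a_k\cdots a_m]$ to $[a_i\cdots a_m]$.
\end{proof}

Let $\pi\colon(D\times A)^*\to(\mathbb Z/2\mathbb Z)^{D\times A}$ count
the occurrences of each edge modulo~$2$, and put
\[C=(\mathbb Z/2\mathbb Z)^{D\times A}\wr D,\qquad
\ph=\pi\wr\delta\colon A^+\to C.\]
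The semigroup $C$ has no identity and is completely simple by
Lemma~\ref{wreath}. For groups, extensions of this kind go back to
Gasch\"utz; they are central to the work of Auinger and
Steinberg~\cite{ASdiv,ASrz}.

\begin{Prop}\label{key}
If $\ph(u)=\ph(v)$ and the $\ph$-walks of $u$ and $v$ have the same
subwords of length at most $2|S|$, then $[u]=[v]$.
\end{Prop}

\begin{proof}
Let $u=a_1\cdots a_m$ and $v=b_1\cdots b_n$, and write
\[u_i=a_1\cdots a_i,\quad v_j=b_1\cdots b_j,\quad
x_i=[u_i],\quad y_j=[b_j\cdots b_n].\]

1. \emph{Aligning the walks.} Colour the $i$th edge of the $\ph$-walk of
$u$ blue unless $x_i\gR x_{i+1}$, and the $j$th edge of the $\ph$-walk
of $v$ red unless $y_j\gL y_{j+1}$. Each colour is used fewer than $|S|$
times. We check the hypotheses of Lemma~\ref{klima}.

Suppose that the edges numbered $k<i$ of the first walk are equal and
that none of the edges $k,\dots,i-1$ is blue. Then $x_i=x_k$ by
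(\ref{R}), and $a_{i+1}=a_{k+1}$. Hence $x_{i+1}=x_{k+1}\gR x_k=x_i$, so
edge $i$ is not blue. Similarly, suppose that the edges $j<k$ of the
second walk are equal and that none of the edges $j+1,\dots,k$ is red.
Then $y_{j+1}=y_{k+1}$ by (\ref{L}), and $b_j=b_k$. Hence
$y_j=y_k\gL y_{k+1}=y_{j+1}$, so edge $j$ is not red. The two walks
therefore factorize as in Lemma~\ref{klima}:
\[p_0z_1p_1\cdots z_tp_t\quad\text{and}\quad q_0z_1q_1\cdots z_tq_t.\]

2. \emph{Splicing the words.} Whenever $\delta(u_i)=\delta(v_j)$, we
have $a_i=b_j$ and we put
\[h(i,j)=[a_1\cdots a_ib_{j+1}\cdots b_n]
=x_i\,b_{j+1}\cdots b_n=a_1\cdots a_{i-1}\,y_j.\]
Thus $h(1,1)=[v]$ and $h(m,n)=[u]$. If the $i$th edge of the
$\delta$-walk of $u$ equals the $j$th edge of the $\delta$-walk of $v$,
then
\begin{equation}\label{edge}h(i,j)=h(i+1,j+1),\tag{$*$}\end{equation}
since both sides are values of the same word. In particular, $h$ does
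not change when both $\ph$-walks cross one of the edges $z_s$. It
remains to prove that $h(i_0,j_0)=h(i_1,j_1)$, where $p_s$ runs through
the vertices numbered $i_0,\dots,i_1$ and $q_s$ through those numbered
$j_0,\dots,j_1$. As the two $\ph$-walks share their first vertex, their
last vertex and the edges $z_1,\dots,z_t$, we have
\begin{equation}\label{ends}
\ph(u_{i_0})=\ph(v_{j_0}),\qquad\ph(u_{i_1})=\ph(v_{j_1}).\tag{$**$}
\end{equation}

3. \emph{Counting modulo $2$.} From now on let $i_0\le i\le i_1$ and
$j_0\le j\le j_1$, and let $P$ and $Q$ be the corresponding parts of the
$\delta$-walks of $u$ and $v$. In these ranges all $x_i$ are
$\mathscr R$-equivalent and all $y_j$ are $\mathscr L$-equivalent. By
(\ref{R}) and (\ref{L}), the vertex $\delta(u_i)$ determines $x_i$ and
the vertex $\delta(v_j)$ determines $y_j$. Changing one index at a time,
we see that $h(i,j)$ depends only on $d=\delta(u_i)=\delta(v_j)$. So $h$
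is a function $h(d)$ on the common vertices of $P$ and $Q$. By
(\ref{edge}) it takes the same value at both ends of every common edge.

By (\ref{ends}) and the definition of $\ph$, the walks $P$ and $Q$ have
the same initial vertex $d_0$, the same terminal vertex $d_1$, and the
same set $\Gamma$ of edges traversed an odd number of times. View
$\Gamma$ as an undirected graph, a loop contributing $2$ to the degree.
If $d_0\ne d_1$, these are the only two vertices of odd degree, so they
lie in the same component of $\Gamma$. All edges of $\Gamma$ are common
to $P$ and $Q$, whence $h(d_0)=h(d_1)$.
\end{proof}

\subsection{The characterizations of $\pv{PCS}$}

\begin{Thm}[Auinger~\cite{Au}]\label{thm}
We have
\[\pv{PCS}=\pv{J}\malc\pv{CS}=\pv{BG}\malc\pv{RB}
=\pv{ER}\malc\pv{RZ}\cap\pv{EL}\malc\pv{LZ}=\pv{BG}*\pv{RZ},\]
and all these pseudovarieties are equal to $\pv W$.
\end{Thm}

\begin{proof}
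1. \emph{$\pv{ER}\malc\pv{RZ}\cap\pv{EL}\malc\pv{LZ}=\pv W\subseteq
\pv{BG}\malc\pv{RB}$.} Under any relational morphism from $S$ to a right
zero semigroup, $S^1a$ lies in a single fibre. On the other hand,
relating the elements of $S^1a$ to $a$ gives a relational morphism to
the right zero semigroup on the set $S$ whose fibres are the sets
$S^1a$. Together with the dual statements, this proves the equality; in
particular, $\pv W$ is a pseudovariety. This relational morphism and its
dual combine into one to the rectangular band $S\times S$, with fibres
$aS^1\cap S^1b$. For $S\in\pv W$ these are block groups.

2. \emph{$\pv J\malc\pv{CS}$ and $\pv{BG}\malc\pv{RB}$ are contained in
$\pv W$.} A member $S$ of either class has a relational morphism to some
$K\in\pv{CS}$ whose fibres are block groups. Let $\{e,f\}\subseteq S^1a$
be a right zero semigroup; then $e,f\in eS^1a$. Choose $c,d\in K$
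related to $e,a$, respectively. Each of $e,f$ is related to an element
of the group $cK^1d$ and hence, on taking powers, to its identity. So
$e,f$ lie in one fibre, and $e=f$. Dually, $aS^1\in\pv{EL}$.

3. \emph{$\pv{PCS}\subseteq\pv W$.} Let $K\in\pv{CS}$, $X\subseteq K$,
and let $\{E,F\}\subseteq\Pow(K)^1X$ be a right zero semigroup. If one
of $E,F$ is empty, so is the other. Otherwise both meet exactly those
$\mathscr L$-classes of $K$ which $X$ meets. For $x\in E$ choose
$y\in F$ with $y\gL x$; then $x=xy^\om\in EF=F$. Thus $E\subseteq F$,
and $E=F$ by symmetry. The other condition is dual.

4. \emph{$\pv{BG}*\pv{RZ}\subseteq\pv W$.} Let $S=B\wr R$ with
$B\in\pv{BG}$, $R\in\pv{RZ}$, and let $a\in S$ have second coordinate
$r$. The map $(g,r)\mapsto g(r)$ is a homomorphism $S^1a\to B$, and for
$t\in S^1a$ the product $at$ depends only on the image of $t$. Hence
\[a\bigl((ya)^\om(za)^\om\bigr)^\om=a\bigl((za)^\om(ya)^\om\bigr)^\om
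\qquad(y,z\in S^1).\]
If $e=ya$ and $f=za$ form a right zero semigroup, this reads $af=ae$,
and multiplying by $y$ on the left gives $f=e$. If $e=ay$ and $f=az$
form a left zero semigroup, it reads $(ef)^\om a=(fe)^\om a$, that is,
$ea=fa$, and multiplying by $y$ on the right gives $e=f$.

5. \emph{$\pv W$ is contained in $\pv{PCS}$, $\pv{BG}*\pv{RZ}$ and
$\pv J\malc\pv{CS}$.} Let $S\in\pv W$ be a quotient of $A^+$, where
$|A|\ge2$. Since $\pv W$ is a pseudovariety containing $\pv{RB}$, we may
replace $S$ by the image of $A^+$ in the product of $S$ with the
rectangular band $A\times A$. We are then in the setting of
Subsection~\ref{comb}. Take $\theta$ and $H$ from Lemma~\ref{detect},
with $E=C\times A$ and $N=2|S|$, and let
\[T=(\theta\wr\ph)(A^+)\subseteq\Pow_1(H)\wr C.\]
By Proposition~\ref{key}, $S$ is a quotient of $T$. It suffices to place
$T$ in the three classes.

First, $T\in\pv{PCS}$ by Lemma~\ref{wreath}.

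Second, $\pv J*\pv G\subseteq\pv{BG}$, because for $M\in\pv J$ and
$G\in\pv G$ all idempotents of $M\wr G$ lie in the $\mathscr J$-trivial
subsemigroup $M^G\times\{1\}$. Therefore
\[T\in\pv J*\pv{CS}=\pv J*\pv G*\pv{RZ}\subseteq\pv{BG}*\pv{RZ}.\]

Third, consider the fibre of the projection $T\to C$ over an idempotent
$e$. Let $\ph(u)=\ph(v)=e$. Then $u$ and $v$ begin with the same letter
$a$, say $v=av'$, and $e\ph(a)=\ph(a)$ since $e\gR\ph(a)$. For each
$c\in C^1$ we get
\[\sigma_c(uv)=\sigma_c(u)\,\sigma_{ce}(a)\,\sigma_{c\ph(a)}(v'),\qquad
\sigma_c(v)=\sigma_c(a)\,\sigma_{c\ph(a)}(v').\]
As $\sigma_c(a)$ is a prefix of $\sigma_c(u)$, both $\sigma_c(u)$ and
$\sigma_c(v)$ are subwords of $\sigma_c(uv)$. All values of $\theta$
contain $1$, so
$\theta(\sigma_c(u))\cup\theta(\sigma_c(v))\subseteq\theta(\sigma_c(uv))$.
Thus, in the fibre ordered by coordinatewise inclusion, every product
lies above both factors. The fibre is $\mathscr J$-trivial, and
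$T\in\pv J\malc\pv{CS}$.
\end{proof}

Steps 1, 2 and 4 are variants of easy arguments in~\cite{Au}, where the
identity of step~4 also appears. The essential change lies in
Proposition~\ref{key} and step~5. Playing the $\mathscr R$-factorization
of one word against the $\mathscr L$-factorization of another is
Kl\'{\i}ma's idea~\cite{Kl}; Kufleitner and Lauser~\cite{KL} used it to
reprove Knast's theorem. In their proof, corresponding factors are
exchanged by means of Knast's identity. Here the parity count does that
work, directly in $S$, so no reduction to block groups or to categories
is needed.

The proof constructs a division of $S$ into $\Pow(H\wr C)$ explicitly.
It also gives $\pv W\subseteq\pv J*\pv{CS}$ directly, and hence the
equality $\pv{PCS}=\pv J*\pv{CS}$, which in~\cite{Au} is deduced from
$\pv{BG}=\pv J*\pv G$.

\subsection{The group case}
Finally we recover (\ref{pgbg}).

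\begin{Cor}
A semigroup is a block group if and only if it divides the power
semigroup of a group.
\end{Cor}

\begin{proof}
A monoid lies in $\pv W$ if and only if it is a block group (take
$a=1$). So step~3 gives the ``if'' part. Let $S$ be a block group. Then
so is $S^1$, which by step~5 and Lemma~\ref{wreath} is a quotient of a
semigroup $U$ of non-empty subsets of some $K\in\pv{CS}$. Choose an
idempotent $F\in U$ mapping to $1$; then $FUF$ still maps onto $S^1$.
Being a subsemigroup of $K$, the set $F$ is completely simple, so
$F=FeF$ for an idempotent $e\in F$. For $X,Y\in FUF$ it follows that
\[X=F(eXe)F\quad\text{and}\quad eXYe=eXFeFYe=(eXe)(eYe).\]
Hence $X\mapsto eXe$ embeds $FUF$ in the power semigroup of the group
$eKe$.
\end{proof}

\end{document}
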